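\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\BB}{\mathbb B}
\newcommand{\dualG}{\widehat G}
\newcommand{\lk}{\langle}
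\newcommand{\rk}{\rangle}

\begin{document}
\title[Maximal coactions and enveloping $C^*$-algebras]{Maximal coactions, enveloping $C^*$-algebras\\ and applications to Fell bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 46L05, 22A22, 46H40}

\begin{abstract}
We prove that the maximalisation of a coaction of an arbitrary locally compact group is the enveloping $C^*$-algebra of the $*$-algebra of compactly supported elements, taken without any topology. This gives necessary and sufficient conditions for maximality, one of them in terms of finite sums of hermitian squares. The theorem of Buss and Echterhoff on dual coactions of Fell bundles over groups is a special case of the sufficiency part, and we extend it to all coactions induced by continuous cocycles on Fell bundles over Hausdorff groupoids. The same method shows that every $*$-representation of the convolution algebra of such a bundle is automatically continuous. For the algebras $C_c(G,A)$ this answers a question of Huang.
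\end{abstract}

\maketitle

\section{Introduction}

Coactions of a locally compact group $G$ on $C^*$-algebras take the place of $G$-gradings when $G$ is not discrete. The basic examples are the dual coactions on crossed products and, more generally, on cross-sectional algebras of Fell bundles over $G$. Every coaction $\delta\colon B\to\M(B\otimes C^*(G))$ comes with a canonical surjection
\[
\Phi\colon B\rtimes_\delta\dualG\rtimes_{\widehat\delta}G\to B\otimes\K(L^2(G)).
\]
Echterhoff, Kaliszewski and Quigg \cite{EKQ} call $\delta$ \emph{maximal} if $\Phi$ is injective. They show that each coaction is a quotient of a maximal one with the same crossed product, its \emph{maximalisation} $(B_m,\delta_m)$.

For discrete $G$ these notions have a simple meaning. The homogeneous elements span a dense $*$-subalgebra of $B$, and $B_m$ is its enveloping $C^*$-algebra (see \cite[Lemma~3.2]{EQ} and \cite[Proposition~4.2]{EKQ}). Beyond the discrete case, Kaliszewski, Muhly, Quigg and Williams \cite{KMQW} proved that the dual coaction on the full cross-sectional algebra $C^*(\B)$ of a separable saturated Fell bundle $\B$ over $G$ is maximal. Buss and Echterhoff \cite[Theorem~3.1]{BE} then proved this for all Fell bundles over $G$, using their universal generalised fixed-point algebras \cite{BE-fix}. This is a sufficient condition for maximality, but it is far from necessary. If $G$ is not discrete, no coaction with a nonzero fixed point comes from a Fell bundle over $G$, and so all coactions on nonzero unital algebras are left out (Example~\ref{ex-not-dual}). The characterisation of maximality by maximal tensor products in \cite[Theorem~5.1]{BE} concerns discrete groups, and it is shown there to fail for $\mathrm{SL}_2(\mathbb R)$.

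The aim of this paper is to characterise the maximal coactions of all locally compact groups. A coaction makes $B$ a module over the Fourier algebra $A(G)$, and the elements with compact support form a dense $*$-subalgebra $B_c=A_c(G)\cdot B$. Our main result, Theorem~\ref{thm-main}, says that
\begin{center}
\emph{$B_m$ is the enveloping $C^*$-algebra of the abstract $*$-algebra $B_c$.}
\end{center}
The representations of $B_c$ are not required to be continuous in any sense, or even to act by bounded operators. It follows that $\delta$ is maximal if and only if $B$ is the enveloping $C^*$-algebra of $B_c$. This holds if and only if every element of the unitisation of $B_c$ which is positive and invertible in the unitisation of $B$ is a finite sum of hermitian squares in the unitisation of $B_c$.

To prove that a given coaction is maximal, it is enough to check the universal property on any dense $A_c(G)$-invariant $*$-subalgebra of $B_c$, and only for representations which are bounded on the elements with a fixed compact support. This is the short half of the theorem. Its proof follows the strategy of \cite{BE}, which is to map $B$ back to $B_m$, but it needs no fixed-point algebras. Applied to $C_c(\B)$ it gives \cite[Theorem~3.1]{BE}. It applies equally to a Fell bundle over a locally compact Hausdorff groupoid $\GG$ and a continuous cocycle $c\colon\GG\to G$. Coactions attached to cocycles go back at least to Masuda \cite{Masuda}; for discrete $G$ see \cite{KQR} and the recent paper \cite{Hossain}. We obtain their maximality with no assumption of discreteness, saturation or separability.

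The converse half rests on an automatic continuity argument. For a discrete group, representations are bounded because $b^*b$ lies in the unit fibre, a $C^*$-algebra, whenever $b$ is homogeneous. The same idea works for \'etale groupoids (see for instance \cite{HH,Neshveyev}), but a non-discrete group offers no such subalgebra. We replace it by a version of Ford's square root lemma \cite{Ford} in which one square is traded for finitely many squares with controlled supports. This also solves a problem posed by Huang \cite{Huang}. He asked whether every $*$-homomorphism from the convolution algebra $C_c(G,A)$ of a $C^*$-dynamical system to a $C^*$-algebra is contractive for the $L^1$-norm, and proved this for discrete $G$. We show that the answer is always positive. More generally, continuity in the inductive limit topology, which is a hypothesis in the disintegration theorems of \cite{MW,BHM}, is automatic for $*$-representations on pre-Hilbert spaces.

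We collect the background on Fell bundles, coactions and supports in \S\ref{sec-prel} and prove the main theorem in \S\ref{sec-main}. The applications to cocycles and to changes of the group follow in \S\ref{sec-appl}, and \S\ref{sec-auto} treats automatic continuity for convolution algebras.

\section{Preliminaries}\label{sec-prel}

Throughout, $G$ is a locally compact group, $\K=\K(L^2(G))$, and $\otimes$ between $C^*$-algebras is the minimal tensor product. Inner products are linear in the first variable.

For a complex $*$-algebra $\A$ we write $\A^+=\mathbb C1\oplus\A$, whether or not $\A$ has a unit, and we write $\Sigma^2\A^+$ for the cone of finite sums of elements $y^*y$ with $y\in\A^+$. We call $\A$ \emph{Archimedean} if for each $h=h^*\in\A$ there is $r>0$ with $r1+h\in\Sigma^2\A^+$. An \emph{algebraic representation} of $\A$ is a homomorphism $\pi$ from $\A$ into the algebra of all linear maps on a pre-Hilbert space such that $\lk\pi(a)\xi,\eta\rk=\lk\xi,\pi(a^*)\eta\rk$. It extends to $\A^+$ by $\pi(1)=1$. If $\A$ is a $C^*$-algebra, then $\|a\|^21-a^*a\in\Sigma^2\A^+$, so all algebraic representations of $\A$ are contractive.

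\subsection{Fell bundles over groups and groupoids}\label{sub-Fell}
This subsection is needed only in \S\ref{sec-appl} and \S\ref{sec-auto}. Let $\GG$ be a locally compact Hausdorff groupoid with source map $s$ and Haar system $(\alpha^x)_{x\in\GG^0}$. Fell bundles $\B$ over $\GG$ are understood as in \cite{BHM}: they are upper semicontinuous and need not be saturated or separable. The continuous sections with compact support form a $*$-algebra $C_c(\B)$ with
\[
f*g(\gamma)=\int f(\eta)g(\eta^{-1}\gamma)\,d\alpha^{\gamma\gamma^{-1}}(\eta),\qquad f^*(\gamma)=f(\gamma^{-1})^*.
\]
It carries the norm
\[
\|f\|_I=\sup_{x\in\GG^0}\max\Big\{\int\|f(\gamma)\|\,d\alpha^x(\gamma),\ \int\|f(\gamma^{-1})\|\,d\alpha^x(\gamma)\Big\}.
\]
For compact $L\subseteq\GG$, let $C_L(\B)$ be the Banach space of continuous sections vanishing outside $L$, with the supremum norm. A linear map from $C_c(\B)$ to a normed space is \emph{inductive limit continuous} if it is bounded on each $C_L(\B)$. We use the following consequence of the disintegration theorem of Buss, Holkar and Meyer \cite{BHM}. The separable saturated case is contained in \cite[Theorem~4.13]{MW}.

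\begin{proposition}\label{prop-rep}
Every inductive limit continuous $*$-homomorphism $\pi$ from $C_c(\B)$ to a $C^*$-algebra satisfies $\|\pi(f)\|\le\|f\|_I$. The supremum of $\|\pi(f)\|$ over all such $\pi$ is a $C^*$-norm on $C_c(\B)$.
\end{proposition}

The completion in this norm is the full cross-sectional algebra $C^*(\B)$. If $\GG=G$ is a group, one usually puts the modular function $\Delta$ into the involution. Multiplication by $\Delta^{1/2}$ identifies the two $*$-algebras, and it identifies their completions by \cite[Proposition~2.1]{BE}. With the group convention, the norm of $C^*(\B)$ is dominated by the $L^1$-norm.

\subsection{Coactions and maximalisations}
Let $u\colon G\to\M(C^*(G))$ be the universal representation and let $\delta_G$ be the integrated form of $t\mapsto u_t\otimes u_t$. A \emph{coaction} $(B,\delta)$ is an injective nondegenerate $*$-homomorphism $\delta\colon B\to\M(B\otimes C^*(G))$ with
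\[
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta,\qquad
\overline{\spn}\ \delta(B)(1\otimes C^*(G))=B\otimes C^*(G).
\]
A general reference is \cite[Appendix~A]{EKQR}. Let $\lambda$ and $\rho$ be the left and right regular representations, let $M(f)$ be multiplication by $f$ on $L^2(G)$, and put $\delta^r=(\id\otimes\lambda)\circ\delta$. The crossed product is the $C^*$-algebra
\[
B\rtimes_\delta\dualG=\overline{\spn}\ \delta^r(B)\big(1\otimes M(C_0(G))\big)\subseteq\M(B\otimes\K),
\]
on which $1\otimes M(C_0(G))$ acts nondegenerately by multipliers. The dual action is $\widehat\delta_t=\Ad(1\otimes\rho_t)$. The map $\Phi$ of the introduction is the integrated form of the covariant pair formed by the inclusion of $B\rtimes_\delta\dualG$ and $1\otimes\rho$. Its range is $B\otimes\K$ by \cite[Corollary~2.6]{Nilsen}.

By \cite{EKQ} there are a maximal coaction $(B_m,\delta_m)$ and an equivariant surjection $q\colon B_m\to B$ such that $q\otimes\id$ restricts to an isomorphism $B_m\rtimes_{\delta_m}\dualG\to B\rtimes_\delta\dualG$. If $q(a)=0$, this isomorphism kills $\delta_m^r(a)(1\otimes M(f))$ for all $f\in C_0(G)$. Hence
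\begin{equation}\label{eq-kernel}
\ker q\subseteq\ker\delta_m^r.
\end{equation}

\subsection{Elements with compact support}
We recall some facts from \cite{Eymard}. The Fourier--Stieltjes algebra $B(G)=C^*(G)^*$ consists of the coefficients $U_{\xi,\eta}(t)=\lk U_t\xi,\eta\rk$ of unitary representations $U$ of $G$. The Fourier algebra $A(G)$ is the closed ideal of functions $t\mapsto\omega(\lambda_t)$, where $\omega\in\K^*=\BB(L^2(G))_*$. The ideal $A_c(G)=B(G)\cap C_c(G)$ is dense in $A(G)$. If $O$ is an open neighbourhood of a compact set $K$, some $\chi\in A_c(G)$ has support in $O$ and equals $1$ near $K$, that is, on a neighbourhood of $K$.

It follows that for any finite open cover $O_1,\dots,O_n$ of $K$ there are $\varphi_j\in A_c(G)$ with $\supp\varphi_j\subseteq O_j$ and $\sum_j\varphi_j=1$ near $K$. Indeed, cover $K$ by compact sets $K_j\subseteq O_j$, choose $\chi_j$ for $K_j$ and $O_j$, and put $\varphi_j=\chi_j\prod_{i<j}(1-\chi_i)$.

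A coaction makes $B$ a Banach $B(G)$-module by
\[
\varphi\cdot b=(\id\otimes\varphi)(\delta(b)).
\]
The constant function $1$ acts as the identity, each map $b\mapsto\varphi\cdot b$ is completely bounded, and $A(G)\cdot B$ has dense span in $B$.

\begin{definition}
For a compact set $K\subseteq G$ let
\[
B_K=\{b\in B:\varphi\cdot b=0\text{ for all }\varphi\in B(G)\text{ which vanish near }K\}.
\]
The union of these closed subspaces is denoted by $B_c$.
\end{definition}

Such spectral subspaces are classical (see \cite{NT}), and compactly supported elements are the basis of Mansfield's imprimitivity theorem \cite{Mansfield}; see also \cite{BE-Mansfield}. We include proofs of the facts we need, since $\delta^r$ is not assumed to be injective.

\begin{lemma}\label{lem-supp}
Let $(B,\delta)$ be a coaction and let $K,L\subseteq G$ be compact.
\begin{enumerate}
\item If $\varphi\in A_c(G)$, then $\varphi\cdot B\subseteq B_{\supp\varphi}$. If $\varphi\in B(G)$ equals $1$ near $K$, then $\varphi\cdot b=b$ for all $b\in B_K$.
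\item $B_K^*=B_{K^{-1}}$ and $B_KB_L\subseteq B_{KL}$. Hence $B_c=A_c(G)\cdot B$ is a dense $*$-subalgebra of $B$.
\item The map $q\colon B_m\to B$ restricts to a $*$-isomorphism $(B_m)_c\to B_c$. Its inverse $\iota\colon B_c\to B_m$ satisfies $\|\iota(\varphi\cdot b)\|\le\|\varphi\|\,\|b\|$ for $\varphi\in A_c(G)$ and $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\psi$ vanishes near $\supp\varphi$, then $\psi\varphi=0$. If $\varphi=1$ near $K$, then $1-\varphi$ vanishes near $K$.

(2) The first assertion follows from $(\varphi\cdot b)^*=\varphi^\sharp\cdot b^*$, where $\varphi^\sharp(t)=\overline{\varphi(t^{-1})}$. Let $a\in B_K$ and $b\in B_L$, and suppose that $\varphi=U_{\xi,\eta}$ vanishes near $KL$. Choose open sets $V\supseteq K$ and $W\supseteq L$ such that $\varphi$ vanishes on $VW$. The spaces
\[
H_1=\overline{\spn}\{U_t\xi:t\in W\},\qquad H_2=\overline{\spn}\{U_{t}\eta:t\in V^{-1}\}
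\]
are then orthogonal. Represent $B$ faithfully and nondegenerately on a Hilbert space $H$, put $\delta^U=(\id\otimes U)\circ\delta$, and let $v,w\in H$. If $\zeta\perp H_1$, then $U_{\xi,\zeta}$ vanishes on $W$, so
\[
\lk\delta^U(b)(v\otimes\xi),v'\otimes\zeta\rk=\lk(U_{\xi,\zeta}\cdot b)v,v'\rk=0\qquad(v'\in H).
\]
Thus $\delta^U(b)(v\otimes\xi)\in H\otimes H_1$. In the same way $\delta^U(a^*)(w\otimes\eta)\in H\otimes H_2$. Therefore
\[
\lk(\varphi\cdot(ab))v,w\rk=\lk\delta^U(b)(v\otimes\xi),\delta^U(a^*)(w\otimes\eta)\rk=0,
\]
and $ab\in B_{KL}$. The last assertion follows from this and (1).

(3) Since $q$ is a surjective module map, it sends $A_c(G)\cdot B_m$ onto $A_c(G)\cdot B$. Let $a\in(B_m)_c$ with $q(a)=0$. Choose $\varphi\in A_c(G)$ with $\varphi\cdot a=a$ and write $\varphi(t)=\omega(\lambda_t)$. Then $a=(\id\otimes\omega)(\delta_m^r(a))=0$ by \eqref{eq-kernel}. Finally, $\iota(\varphi\cdot b)=\varphi\cdot a$ for every $a\in B_m$ with $q(a)=b$. Taking the infimum of $\|a\|$ gives the estimate.
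\end{proof}

\section{The main result}\label{sec-main}

By Lemma~\ref{lem-supp}, both $B$ and $B_m$ are completions of the $*$-algebra $B_c$. We show that $B_m$ is the largest one.

\begin{theorem}\label{thm-main}
Let $(B,\delta)$ be a coaction of a locally compact group $G$. Every algebraic representation $\pi$ of $B_c$ acts by bounded operators and satisfies
\[
\|\pi(b)\|\le\|\iota(b)\|_{B_m}\qquad(b\in B_c).
\]
Thus $B_m$ is the enveloping $C^*$-algebra of $B_c$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\delta$ is maximal;
\item every algebraic representation of $B_c$ is contractive for the norm of $B$;
\item every element of $B_c^+$ which is positive and invertible in $B^+$ lies in $\Sigma^2B_c^+$;
\item there is a $*$-subalgebra $\A\subseteq B_c$, dense in $B$ and with $A_c(G)\cdot\A\subseteq\A$, such that every $*$-homomorphism from $\A$ to a $C^*$-algebra which is bounded on $\A\cap B_K$ for each compact $K\subseteq G$ extends to a $*$-homomorphism on $B$.
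\end{enumerate}
\end{theorem}

Most of the work goes into (1)$\Rightarrow$(2). We first show that an algebraic representation $\pi$ of $B_c$ is completely bounded on each $B_K$. This allows us to form $\pi\otimes\id_\K$ on a large subalgebra of $B\otimes\K$ and to extract from it a covariant representation of the dual action. Maximality then gives the norm estimate.

The first step depends on the following lemma. Its case $n=1$ is essentially Ford's square root lemma \cite{Ford}, and the use of the contraction principle in that case is due to Bonsall and Stirling \cite{BS}. What matters for us is that nothing is assumed about products of elements from different spaces $X_i$, so that $X_1+\dots+X_n$ need not be an algebra.

\begin{lemma}\label{lem-squares}
Let $X_1,\dots,X_n$ be linear subspaces of a $*$-algebra $\A$, each with a complete norm. Suppose that there are $\beta>0$ and sesquilinear maps $p_{ij}\colon X_i\times X_i\to X_j$ such that
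\[
x^*y=\sum_{j=1}^np_{ij}(x,y),\qquad\|p_{ij}(x,y)\|\le\beta\|x\|\,\|y\|\qquad(x,y\in X_i).
\]
Let $z=z_1+\dots+z_n$ with $z_j\in X_j$.
\begin{enumerate}
\item If $\max_j\|z_j\|\le(4n^2\beta)^{-1}$, then $1+z+z^*$ is a sum of $n$ hermitian squares in $\A^+$.
\item Every algebraic representation $\pi$ of $\A$ satisfies $\|\pi(z)\|\le4n^2\beta\max_j\|z_j\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\varepsilon=(4n^2\beta)^{-1}$. Give $X=X_1\times\dots\times X_n$ the maximum norm and define $Q\colon X\to X$ by
\[
Q(x)_j=\frac n2\sum_{i=1}^np_{ij}(x_i,x_i).
\]
If $\|x\|,\|y\|\le2\varepsilon$, then
\begin{gather*}
\|Q(x)\|\le\frac{n^2\beta}2\|x\|^2\le\frac\varepsilon2,\\
\|Q(x)-Q(y)\|\le\frac{n^2\beta}2(\|x\|+\|y\|)\|x-y\|\le\frac12\|x-y\|.
\end{gather*}
So $x\mapsto(z_1,\dots,z_n)-Q(x)$ is a strict contraction of the closed ball of radius $2\varepsilon$ into itself. Let $x$ be its fixed point. Adding the equations $z_j=x_j+Q(x)_j$ in $\A$ gives
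\[
z=\sum_ix_i+\frac n2\sum_ix_i^*x_i.
\]
Consequently,
\[
\frac1n\sum_i(1+nx_i)^*(1+nx_i)=1+\sum_i(x_i+x_i^*)+n\sum_ix_i^*x_i=1+z+z^*.
\]

(2) By homogeneity it suffices to show that $\|\pi(z)\|\le1$ if $\max_j\|z_j\|\le\varepsilon$. Applying (1) to $\mu z$, where $\mu\in\mathbb C$ and $|\mu|=1$, we get $\|\xi\|^2+2\operatorname{Re}\big(\mu\lk\pi(z)\xi,\xi\rk\big)\ge0$ for all vectors $\xi$. Hence $|\lk\pi(z)\xi,\xi\rk|\le\frac12\|\xi\|^2$. Polarisation gives $|\lk\pi(z)\xi,\eta\rk|\le\frac12(\|\xi\|^2+\|\eta\|^2)$, and so $\|\pi(z)\|\le1$.
\end{proof}

\begin{lemma}\label{lem-cb}
For each compact $K\subseteq G$ there is a constant $\kappa_K$ with the following property. For every coaction $(B,\delta)$ of $G$, every algebraic representation $\pi$ of $B_c$ and every $d\ge1$,
\[
\|(\pi\otimes\id_{M_d})(b)\|\le\kappa_K\|b\|\qquad(b\in M_d(B_K)).
\]
Moreover, $B_c$ is Archimedean.
\end{lemma}

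\begin{proof}
We may enlarge $K$ and assume that its interior $K^\circ$ is not empty. Choose $t_1=e,t_2,\dots,t_n\in G$ such that the sets $t_jK^\circ$ cover $K^{-1}K$. Choose $\varphi_j\in A_c(G)$ with $\supp\varphi_j\subseteq t_jK^\circ$ and $\sum_j\varphi_j=1$ near $K^{-1}K$. Put $\beta=\max_j\|\varphi_j\|$ and $\kappa_K=4n^2\beta$. These choices do not involve the coaction.

Let $X_j=B_{t_jK}$, with the norm of $B$. For $x,y\in X_i$, Lemma~\ref{lem-supp} gives
\[
x^*y\in B_{(t_iK)^{-1}t_iK}=B_{K^{-1}K}.
\]
Hence the maps $p_{ij}(x,y)=\varphi_j\cdot(x^*y)$ satisfy the hypotheses of Lemma~\ref{lem-squares}. Since $X_1=B_K$, part (2) of that lemma gives the estimate for $d=1$. Part (1) gives $1+h\in\Sigma^2B_c^+$ for all sufficiently small self-adjoint $h\in B_K$, so $B_c$ is Archimedean.

For general $d$, apply the case $d=1$ to the coaction $\id\otimes\delta$ on $M_d(B)=M_d\otimes B$. Here $B(G)$ acts entrywise, so $M_d(B)_K=M_d(B_K)$ and $M_d(B)_c=M_d(B_c)$.
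\end{proof}

For condition (3) we use the standard Positivstellensatz for Archimedean $*$-algebras (compare \cite[Proposition~15]{Schmuedgen}). We recall its proof.

\begin{lemma}\label{lem-pos}
Let $\A$ be an Archimedean dense $*$-subalgebra of a $C^*$-algebra $B$. Then all algebraic representations of $\A$ are contractive if and only if $\Sigma^2\A^+$ contains every element of $\A^+$ which is positive and invertible in $B^+$.
\end{lemma}

\begin{proof}
The second condition, applied to $r^21-a^*a$ for $r>\|a\|$, implies the first. Assume the first condition, and let $h\in\A^+$ be self-adjoint with $h\notin\Sigma^2\A^+$. The unit is an algebraic interior point of the convex cone $\Sigma^2\A^+$ in the self-adjoint part of $\A^+$. By the Hahn--Banach theorem there is a nonzero real linear functional $\omega$ on that space with $\omega\ge0$ on $\Sigma^2\A^+$ and $\omega(h)\le0$. As $1$ is an interior point, $\omega(1)>0$, and we may assume $\omega(1)=1$. The GNS representation of the complexification of $\omega$ is contractive on $\A$, so $\omega$ extends to a state of $B^+$. Since $\omega(h)\le0$, the element $h$ cannot be positive and invertible.
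\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We begin with (1)$\Rightarrow$(2). Let $\delta$ be maximal and let $\pi$ be an algebraic representation of $B_c$. By Lemma~\ref{lem-cb} the operators $\pi(b)$ are bounded. After completing the space and passing to the essential subspace, we may assume that $\pi\colon B_c\to\BB(H)$ for a Hilbert space $H$ in which $\pi(B_c)H$ has dense span.

\smallskip
\emph{Step 1: stabilisation.} Put $D=B\otimes\K$. For compact $K\subseteq G$ let $D_K$ be the closure in $D$ of the algebraic tensor product $B_K\odot\K$. By Lemma~\ref{lem-supp}, $D_K^*=D_{K^{-1}}$ and $D_KD_L\subseteq D_{KL}$, so $D_c=\bigcup_KD_K$ is a $*$-algebra.

Each $x\in D$ is the norm limit of its compressions $(1\otimes p)x(1\otimes p)$ by finite rank projections $p$. This has two consequences. First, $x\in D_K$ as soon as $(\id\otimes\omega)(x)\in B_K$ for all $\omega\in\K^*$. Secondly, Lemma~\ref{lem-cb} shows that $\pi\odot\id$ has norm at most $\kappa_K$ on $B_K\odot\K$. Its continuous extensions to the spaces $D_K$ are compatible, and by continuity they define a $*$-homomorphism
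\[
\Pi\colon D_c\to\BB(H\otimes L^2(G))
\]
which is bounded on each $D_K$.

Consider the $*$-algebra
\[
\N=\{m\in\M(D):mD_c\subseteq D_c\text{ and }m^*D_c\subseteq D_c\}
\]
and the dense subspace $\D=\spn\Pi(D_c)(H\otimes L^2(G))$. For $m\in\N$ put
\[
\overline\Pi(m)\sum_i\Pi(x_i)\zeta_i=\sum_i\Pi(mx_i)\zeta_i.
\]
For $x,y\in D_c$ we have
\[
\lk\Pi(mx)\zeta,\Pi(y)\eta\rk=\lk\Pi(y^*mx)\zeta,\eta\rk=\lk\Pi(x)\zeta,\Pi(m^*y)\eta\rk.
\]
So $\overline\Pi$ is a well defined algebraic representation of $\N$ on $\D$, and $\overline\Pi(x)=\Pi(x)|_\D$ for $x\in D_c$. If $T\in\BB(L^2(G))$, then $(1\otimes T)D_K\subseteq D_K$ and $\Pi((1\otimes T)x)=(1\otimes T)\Pi(x)$ for $x\in D_K$, as one sees on elementary tensors. Thus
\begin{equation}\label{eq-second-leg}
1\otimes T\in\N\qquad\text{and}\qquad\overline\Pi(1\otimes T)=(1\otimes T)|_\D.
\end{equation}

\smallskip
\emph{Step 2: supports in the crossed product.} Let $R=B\rtimes_\delta\dualG\subseteq\M(D)$. The elements
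\[
a(f,b,g)=(1\otimes M(f))\,\delta^r(b)\,(1\otimes M(g))\qquad(f,g\in C_c(G),\ b\in B)
\]
span a dense subspace of $R$. Let $k\in\K$. Then $a(f,b,g)(1\otimes k)\in D$, because $\delta(B)(1\otimes C^*(G))\subseteq B\otimes C^*(G)$ and $\lambda(C^*(G))\K$ has dense span in $\K$. For $\omega\in\K^*$ we have
\begin{equation}\label{eq-slice}
(\id\otimes\omega)\big(a(f,b,g)(1\otimes k)\big)=\psi\cdot b,\quad\text{where }\psi(t)=\omega\big(M(f)\lambda_tM(g)k\big).
\end{equation}
The function $\psi\in A(G)$ vanishes outside the compact set $(\supp f)(\supp g)^{-1}$. By Lemma~\ref{lem-supp}(1) and Step~1,
\begin{equation}\label{eq-band}
a(f,b,g)(1\otimes k)\in D_{(\supp f)(\supp g)^{-1}}.
\end{equation}
For $\varphi\in A_c(G)$, complete boundedness of the module action gives a bounded map $T_\varphi\colon D\to D_{\supp\varphi}$ with $T_\varphi(b\otimes k)=(\varphi\cdot b)\otimes k$. Since $B(G)$ is commutative and slices separate the points of $D$, formula \eqref{eq-slice} yields
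\begin{equation}\label{eq-cut}
T_\varphi\big(a(f,b,g)(1\otimes k)\big)=a(f,\varphi\cdot b,g)(1\otimes k).
\end{equation}

\smallskip
\emph{Step 3: a covariant representation.} For compact $L\subseteq G$ let $P_L=1\otimes M(1_L)$ and
\[
R_L=\{a\in R:a=P_LaP_L\}.
\]
These $C^*$-subalgebras form a directed family. Their union $R_0$ contains all $a(f,b,g)$, so it is dense in $R$. It is invariant under the dual action, since $\widehat\delta_t(R_L)=R_{Lt^{-1}}$.

We claim that $R_0\subseteq\N$. Let $a\in R_L$, choose $f\in C_c(G)$ with $f=1$ on $L$, and put $S=\supp f$. Then $a=(1\otimes M(f))a(1\otimes M(f))$ is a norm limit of sums of elements $a(f,b,gf)$ with $b\in B$ and $g\in C_0(G)$. By \eqref{eq-band}, $a(1\otimes k)\in D_{SS^{-1}}$ for all $k\in\K$. For $b\in B_K$ it follows that
\[
a(b\otimes k)=a(1\otimes k)(b\otimes1)\in D_{SS^{-1}K}.
\]
So $aD_K\subseteq D_{SS^{-1}K}$. The same holds for $a^*\in R_L$, which proves the claim.

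The restriction of $\overline\Pi$ to $R_L$ is an algebraic representation of a $C^*$-algebra, hence contractive. Therefore there is a $*$-homomorphism $\sigma\colon R\to\BB(H\otimes L^2(G))$ with $\sigma(a)|_\D=\overline\Pi(a)$ for $a\in R_0$. By \eqref{eq-second-leg},
\[
\sigma(\widehat\delta_t(a))=(1\otimes\rho_t)\sigma(a)(1\otimes\rho_t)^*
\]
for $a\in R_0$, and then for all $a\in R$. Thus $(\sigma,1\otimes\rho)$ is covariant and integrates to a representation of the full crossed product $R\rtimes_{\widehat\delta}G$. Since $\delta$ is maximal, we obtain a $*$-homomorphism
\[
\tau=\big(\sigma\rtimes(1\otimes\rho)\big)\circ\Phi^{-1}\colon D\to\BB(H\otimes L^2(G)).
\]
It satisfies $\tau\big(a(1\otimes\rho(h))\big)=\sigma(a)(1\otimes\rho(h))$ for $a\in R$ and $h\in C_c(G)$, where $\rho(h)=\int_Gh(t)\rho_t\,dt$.

\smallskip
\emph{Step 4: comparison of $\tau$ and $\Pi$.} Let $E$ be the span of the elements
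\[
x=a(f,b,g)(1\otimes\rho(h))\qquad(f,g,h\in C_c(G),\ b\in B).
\]
It is dense in $D$, because $\Phi$ is surjective. If $g'\in C_c(G)$ equals $1$ on $\supp g$, then $x=a(f,b,g)(1\otimes k)$ with $k=M(g')\rho(h)$. The operator $k$ is compact, since it has a continuous integral kernel with compact support. Hence \eqref{eq-band} gives $E\subseteq D_c$, and \eqref{eq-cut} gives $T_\varphi(E)\subseteq E$ for all $\varphi\in A_c(G)$. On $\D$ we have
\[
\Pi(x)=\overline\Pi(a(f,b,g))\,\overline\Pi(1\otimes\rho(h))=\sigma(a(f,b,g))(1\otimes\rho(h))=\tau(x).
\]
So $\Pi$ and $\tau$ agree on $E$.

Now let $b\in B_c$ and let $k\in\K$ have norm one. Choose $\varphi\in A_c(G)$ with $\varphi\cdot b=b$, and choose $x_n\in E$ with $x_n\to b\otimes k$. The elements $T_\varphi(x_n)$ lie in $E\cap D_{\supp\varphi}$ and also converge to $b\otimes k$. Both $\Pi$ and $\tau$ are continuous on $D_{\supp\varphi}$, so $\pi(b)\otimes k=\tau(b\otimes k)$. It follows that $\|\pi(b)\|\le\|b\|$, and (1)$\Rightarrow$(2) is proved.

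\smallskip
The first assertion of the theorem is this implication for $(B_m,\delta_m)$, combined with Lemma~\ref{lem-supp}(3). The equivalence of (2) and (3) follows from Lemmas~\ref{lem-cb} and~\ref{lem-pos}. For (2)$\Rightarrow$(4), take $\A=B_c$.

It remains to prove (4)$\Rightarrow$(1). By parts (1) and (3) of Lemma~\ref{lem-supp}, the $*$-homomorphism $\iota\colon B_c\to B_m$ is bounded on each $B_K$. By (4) it is contractive on $\A$. Let $b\in B_c$, choose $\varphi\in A_c(G)$ with $\varphi\cdot b=b$, and choose $a_n\in\A$ with $a_n\to b$. Then $\varphi\cdot a_n\in\A$ and $\varphi\cdot a_n\to b$, and Lemma~\ref{lem-supp}(3) shows that $\iota(\varphi\cdot a_n)\to\iota(b)$. Hence $\|\iota(b)\|\le\|b\|$. So $q$ is isometric on the dense subalgebra $(B_m)_c$. It is therefore an equivariant isomorphism, and $\delta$ is maximal.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem-supp}(3) also applies to the quotient map from $B$ onto its normalisation $B_n=B/\ker\delta^r$. So $B_m$, $B$ and $B_n$ all have the same $*$-algebra of compactly supported elements, and $B_m$ can be recovered from it without forming any crossed product. If $G$ is discrete, $B_c$ is the span of the homogeneous elements, and (1)$\Leftrightarrow$(2) is the result of \cite{EQ,EKQ} quoted in the introduction.
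\end{remark}

\section{Some applications}\label{sec-appl}

We now use Theorem~\ref{thm-main} to produce maximal coactions which are not dual coactions of Fell bundles over $G$.

\subsection{Cocycles on groupoids}
Let $\B$ be a Fell bundle over a locally compact Hausdorff groupoid $\GG$ with Haar system, as in \S\ref{sub-Fell}. A \emph{cocycle} is a continuous homomorphism $c\colon\GG\to G$.

\begin{theorem}\label{thm-cocycle}
For every cocycle $c\colon\GG\to G$ there is a unique coaction $\delta_c$ of $G$ on $C^*(\B)$ such that
\begin{equation}\label{eq-cocycle}
\varphi\cdot f=(\varphi\circ c)f\qquad(\varphi\in B(G),\ f\in C_c(\B)).
\end{equation}
This coaction is maximal. That is, $\Phi$ is an isomorphism
\[
C^*(\B)\rtimes_{\delta_c}\dualG\rtimes_{\widehat{\delta_c}}G\cong C^*(\B)\otimes\K(L^2(G)).
\]
\end{theorem}

For $\GG=G$ and $c=\id$, formula \eqref{eq-cocycle} describes the dual coaction, and we recover \cite[Theorem~3.1]{BE}. In general we first have to construct $\delta_c$, and for this we need an estimate. We fix a faithful nondegenerate representation of $B=C^*(\B)$ on a Hilbert space $H$.

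\begin{lemma}\label{lem-theta}
Let $f\in C_c(\B)$, let $H'$ be a Hilbert space, and let $F\colon\GG\to\BB(H')$ be bounded and weakly continuous. Put $F_{\xi,\eta}(\gamma)=\lk F(\gamma)\xi,\eta\rk$. There is a unique operator $\Theta(f,F)\in\BB(H\otimes H')$ with
\[
\lk\Theta(f,F)(v\otimes\xi),w\otimes\eta\rk=\lk(F_{\xi,\eta}f)v,w\rk\qquad(v,w\in H,\ \xi,\eta\in H'),
\]
and $\|\Theta(f,F)\|\le\|f\|_I\sup_{\gamma\in\supp f}\|F(\gamma)\|$.
\end{lemma}

\begin{proof}
Suppose first that $H'=\mathbb C^d$. The matrix amplification $\B\otimes M_d$ is a Fell bundle over $\GG$, and $C_c(\B\otimes M_d)=C_c(\B)\otimes M_d$. The inclusion of this algebra into $B\otimes M_d$ is inductive limit continuous, so it is contractive for the $I$-norm by Proposition~\ref{prop-rep}. It sends the section $\gamma\mapsto f(\gamma)\otimes F(\gamma)$ to an operator with the required coefficients. The estimate follows from $\|f(\gamma)\otimes F(\gamma)\|=\|f(\gamma)\|\,\|F(\gamma)\|$.

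In general, the displayed formula defines a sesquilinear form on $H\odot H'$. Compressing $F$ to finite-dimensional subspaces of $H'$ shows that this form has the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cocycle}]
Uniqueness holds because slice maps separate the points of $\M(B\otimes C^*(G))$. For existence, let $C^*(G)$ act on $H'$ in its universal representation, so that each element of $B(G)$ has the form $u_{\xi,\eta}$. Put
\[
\delta_c(f)=\Theta(f,u\circ c),\qquad f_{\xi,\eta}=(u_{\xi,\eta}\circ c)f\qquad(f\in C_c(\B)).
\]
From $(f_{\xi,\eta})^*=(f^*)_{\eta,\xi}$ we get $\delta_c(f)^*=\delta_c(f^*)$. If $(e_i)$ is an orthonormal basis of $H'$, then
\[
\lk\delta_c(f)\delta_c(g)(v\otimes\xi),w\otimes\eta\rk=\sum_i\lk(f_{e_i,\eta}*g_{\xi,e_i})v,w\rk.
\]
The finite partial sums of $\sum_iu_{e_i,\eta}(t')u_{\xi,e_i}(t)$ converge to $u_{\xi,\eta}(t't)$, uniformly for $t'\in G$ and $t$ in a compact set, because the vectors $u_t\xi$ then lie in a norm compact set. As $c$ is a homomorphism, $\sum_if_{e_i,\eta}*g_{\xi,e_i}$ converges to $(f*g)_{\xi,\eta}$ in the $I$-norm. Hence $\delta_c(f)\delta_c(g)=\delta_c(f*g)$. By Lemma~\ref{lem-theta}, $\|\delta_c(f)\|\le\|f\|_I$, so $\delta_c$ extends to a representation of $B$ on $H\otimes H'$.

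Let $f\in C_c(\B)$, $z\in C^*(G)$ and $\varepsilon>0$. By strict continuity of $u$, there are finitely many nonnegative $\psi_j\in C_c(\GG)$ with sum $1$ on $\supp f$, and elements $t_j\in G$, such that
\[
\|u_{c(\gamma)}z-u_{t_j}z\|\le\varepsilon,\qquad\|u_{c(\gamma)}u_{t_j}^*z-z\|\le\varepsilon\qquad(\gamma\in\supp\psi_j).
\]
We apply Lemma~\ref{lem-theta} to the functions
\[
\gamma\mapsto\sum_j\psi_j(\gamma)(u_{c(\gamma)}z-u_{t_j}z),\qquad
\gamma\mapsto\sum_j\psi_j(\gamma)(u_{c(\gamma)}u_{t_j}^*z-z),
\]
and obtain
\begin{gather*}
\Big\|\delta_c(f)(1\otimes z)-\sum_j\psi_jf\otimes u_{t_j}z\Big\|\le\varepsilon\|f\|_I,\\
\Big\|\sum_j\delta_c(\psi_jf)(1\otimes u_{t_j}^*z)-f\otimes z\Big\|\le\varepsilon\|f\|_I.
\end{gather*}
Thus $\overline{\spn}\ \delta_c(B)(1\otimes C^*(G))=B\otimes C^*(G)$. In particular, $\delta_c$ is a nondegenerate homomorphism into $\M(B\otimes C^*(G))$. It satisfies \eqref{eq-cocycle} by construction, and the case $\varphi=1$ shows that it is injective. The slice map $\id\otimes\varphi\otimes\psi$ sends both $(\delta_c\otimes\id)(\delta_c(f))$ and $(\id\otimes\delta_G)(\delta_c(f))$ to $((\varphi\psi)\circ c)f$. So $\delta_c$ is a coaction.

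To prove maximality we check condition (4) of Theorem~\ref{thm-main} for $\A=C_c(\B)$. By \eqref{eq-cocycle}, $\A$ is invariant under $B(G)$, and $C_L(\B)\subseteq B_{c(L)}$ for all compact $L\subseteq\GG$. This inclusion is bounded. So a $*$-homomorphism on $\A$ which is bounded on each $\A\cap B_K$ is inductive limit continuous, and it extends to $C^*(\B)$.
\end{proof}

\begin{example}\label{ex-not-dual}
Suppose that $G$ is not discrete, and let $\B'$ be a Fell bundle over $G$. Then the dual coaction on $C^*(\B')$ has no nonzero fixed point. To see this, choose unit vectors $\xi_i\in C_c(G)\subseteq L^2(G)$ whose supports shrink to $\{e\}$, and put $\varphi_i=\lambda_{\xi_i,\xi_i}$. Then $\|\varphi_i\|=\varphi_i(e)=1$, and the Haar measure of $\supp\varphi_i$ tends to $0$. So $\|\varphi_i\cdot f\|\le\|\varphi_if\|_1\to0$ for $f\in C_c(\B')$, and hence $\varphi_i\cdot b\to0$ for all $b\in C^*(\B')$. A fixed point $b$ satisfies $\varphi_i\cdot b=b$ and must vanish. The same argument applies to every equivariant quotient of $C^*(\B')$.

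If $\GG$ is \'etale, on the other hand, $\delta_c$ fixes all sections supported in the unit space. So for \'etale $\GG$, nonzero $\B$ and non-discrete $G$, the maximal coaction $\delta_c$ is never the dual coaction of a Fell bundle over $G$. A concrete case is the derivative cocycle, with values in $\mathrm{GL}_n(\mathbb R)$, on the groupoid of germs of a pseudogroup of real analytic local diffeomorphisms of $\mathbb R^n$.
\end{example}

\subsection{Changing the group}
A continuous homomorphism $\theta\colon G\to G'$ of locally compact groups integrates to a nondegenerate homomorphism $\theta_*\colon C^*(G)\to\M(C^*(G'))$. It turns a coaction $\delta$ of $G$ into a coaction $\delta^\theta=(\id\otimes\theta_*)\circ\delta$ of $G'$. This construction includes restriction to quotient groups and inflation from closed subgroups, for which compare \cite{KQ}. In the next result $\theta$ need not have closed range.

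\begin{corollary}
If $\delta$ is maximal, then so is $\delta^\theta$.
\end{corollary}

\begin{proof}
Under $\delta^\theta$, a function $\varphi\in B(G')$ acts as $\varphi\circ\theta\in B(G)$ does under $\delta$. Let $\A$ be the algebra $B_c$ formed with respect to $\delta$. It is invariant under $B(G')$. An element supported in $K$ for $\delta$ is supported in $\theta(K)$ for $\delta^\theta$. By Theorem~\ref{thm-main}(2), every $*$-homomorphism from $\A$ to a $C^*$-algebra extends to $B$. So $\delta^\theta$ satisfies condition (4).
\end{proof}

\subsection{Amenable groups}
If $G$ is amenable, $\lambda$ is faithful on $C^*(G)$, and \eqref{eq-kernel} shows that every coaction is maximal. Theorem~\ref{thm-main} then becomes a statement about all coactions.

\begin{corollary}
Let $(B,\delta)$ be a coaction of an amenable locally compact group. Then $B$ is the enveloping $C^*$-algebra of $B_c$, and every element of $B_c^+$ which is positive and invertible in $B^+$ lies in $\Sigma^2B_c^+$.
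\end{corollary}

For abelian $G$, this applies to every strongly continuous action of the dual group, and $B_c$ is the algebra of elements with compact Arveson spectrum.

\section{Automatic continuity for convolution algebras}\label{sec-auto}

The algebra $C_c(\B)$ is usually smaller than $C^*(\B)_c$, so its algebraic representations are not covered by Theorem~\ref{thm-main}. Lemma~\ref{lem-squares}, however, applies to it directly.

\begin{theorem}\label{thm-auto}
Let $\B$ be a Fell bundle over a locally compact Hausdorff groupoid $\GG$ with Haar system. Every algebraic representation $\pi$ of $C_c(\B)$ acts by bounded operators and satisfies
\[
\|\pi(f)\|\le\|f\|_{C^*(\B)}\le\|f\|_I\qquad(f\in C_c(\B)).
\]
Thus $C^*(\B)$ is the enveloping $C^*$-algebra of the abstract $*$-algebra $C_c(\B)$. Moreover, every element of $C_c(\B)^+$ which is positive and invertible in $C^*(\B)^+$ lies in $\Sigma^2C_c(\B)^+$.
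\end{theorem}

\begin{proof}
Let $L\subseteq\GG$ be compact and not empty. Put $Y=s(L)$, choose a compact neighbourhood $N$ of $Y$ in $\GG$, and let
\[
Z=(L\cup N)\cap s^{-1}(Y).
\]
This is a compact set containing $L$. For $\gamma\in Z$, the unit $\gamma^{-1}\gamma$ lies in the interior of $N$, so $\gamma$ has an open neighbourhood $V$ with $V^{-1}V\subseteq N$. Cover $Z$ by finitely many such sets $V_1,\dots,V_n$. Choose $\psi_j\in C_c(V_j)$ with $0\le\psi_j\le1$ and $\sum_j\psi_j=1$ on $Z$. Put
\[
L_j=Z\cap\supp\psi_j,\qquad X_j=C_{L_j}(\B),
\]
and choose $\beta>0$ with $\alpha^x(Z^{-1})\le\beta$ for all $x\in\GG^0$.

For $f,g\in X_i$, the section $f^**g$ vanishes outside
\[
L_i^{-1}L_i\subseteq N\cap s^{-1}(Y)\subseteq Z,
\]
and $\|f^**g\|_\infty\le\beta\|f\|_\infty\|g\|_\infty$. Hence the pointwise products $p_{ij}(f,g)=\psi_j\,(f^**g)$ lie in $X_j$ and satisfy the hypotheses of Lemma~\ref{lem-squares}. Every $f\in C_L(\B)$ is the sum of the sections $\psi_jf\in X_j$, so that lemma gives
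\[
\|\pi(f)\|\le4n^2\beta\|f\|_\infty\qquad(f\in C_L(\B)).
\]
It also gives $1+f+f^*\in\Sigma^2C_c(\B)^+$ for all sufficiently small $f\in C_L(\B)$.

Since $L$ was arbitrary, $\pi$ acts by bounded operators and is inductive limit continuous, and $C_c(\B)$ is Archimedean. The theorem now follows from Proposition~\ref{prop-rep} and Lemma~\ref{lem-pos}.
\end{proof}

Specialising to groups answers the question in \cite[\S1]{Huang}.

\begin{corollary}
Let a locally compact group $G$ act strongly continuously on a $C^*$-algebra $A$. Every $*$-homomorphism from the convolution algebra $C_c(G,A)$ to a $C^*$-algebra is contractive for the $L^1$-norm and extends to the full crossed product. The same holds for the convolution algebra of any Fell bundle over $G$ and its full cross-sectional algebra.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm-auto} with $\GG=G$ and pass to the group convention as in \S\ref{sub-Fell}. The algebra $C_c(G,A)$ is the convolution algebra of the semidirect product bundle of the action.
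\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} F.~F. Bonsall and D.~S.~G. Stirling, \emph{Square roots in Banach $*$-algebras}, Glasgow Math. J. \textbf{13} (1972), 74.

\bibitem{BE-fix} A. Buss and S. Echterhoff, \emph{Universal and exotic generalized fixed-point algebras for weakly proper actions and duality}, Indiana Univ. Math. J. \textbf{63} (2014), 1659--1701.

\bibitem{BE} A. Buss and S. Echterhoff, \emph{Maximality of dual coactions on sectional $C^*$-algebras of Fell bundles and applications}, Studia Math. \textbf{229} (2015), 233--262; arXiv:1507.01756.

\bibitem{BE-Mansfield} A. Buss and S. Echterhoff, \emph{Weakly proper group actions, Mansfield's imprimitivity and twisted Landstad duality}, Trans. Amer. Math. Soc. \textbf{368} (2016), 249--280.

\bibitem{BHM} A. Buss, R. Holkar and R. Meyer, \emph{A universal property for groupoid $C^*$-algebras. II. Fell bundles}, preprint (2026), arXiv:2604.04397.

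\bibitem{EKQ} S. Echterhoff, S. Kaliszewski and J. Quigg, \emph{Maximal coactions}, Internat. J. Math. \textbf{15} (2004), 47--61.

\bibitem{EKQR} S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn, \emph{A categorical approach to imprimitivity theorems for $C^*$-dynamical systems}, Mem. Amer. Math. Soc. \textbf{180} (2006), no.~850.

\bibitem{EQ} S. Echterhoff and J. Quigg, \emph{Induced coactions of discrete groups on $C^*$-algebras}, Canad. J. Math. \textbf{51} (1999), 745--770.

\bibitem{Eymard} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{Ford} J.~W.~M. Ford, \emph{A square root lemma for Banach $*$-algebras}, J. London Math. Soc. \textbf{42} (1967), 521--522.

\bibitem{HH} R.~D. Holkar and Md~A. Hossain, \emph{$C^*$-algebras of Fell bundles over \'etale groupoids}, arXiv:2309.14018.

\bibitem{Hossain} Md~A. Hossain, \emph{Inclusions of Fell bundles $C^*$-algebras and coaction crossed products}, preprint (2026), arXiv:2606.13616.

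\bibitem{Huang} L.~T. Huang, \emph{Automatic continuity of $*$-representations for discrete twisted $C^*$-dynamical systems}, New York J. Math. \textbf{24} (2018), 1068--1075.

\bibitem{KMQW} S. Kaliszewski, P.~S. Muhly, J. Quigg and D.~P. Williams, \emph{Coactions and Fell bundles}, New York J. Math. \textbf{16} (2010), 315--359.

\bibitem{KQ} S. Kaliszewski and J. Quigg, \emph{Mansfield's imprimitivity theorem for full crossed products}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2021--2042.

\bibitem{KQR} S. Kaliszewski, J. Quigg and I. Raeburn, \emph{Skew products and crossed products by coactions}, J. Operator Theory \textbf{46} (2001), 411--433.

\bibitem{Mansfield} K. Mansfield, \emph{Induced representations of crossed products by coactions}, J. Funct. Anal. \textbf{97} (1991), 112--161.

\bibitem{Masuda} T. Masuda, \emph{Groupoid dynamical systems and crossed product, II. The case of $C^*$-systems}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 959--970.

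\bibitem{MW} P.~S. Muhly and D.~P. Williams, \emph{Equivalence and disintegration theorems for Fell bundles and their $C^*$-algebras}, Dissertationes Math. \textbf{456} (2008), 1--57.

\bibitem{NT} Y. Nakagami and M. Takesaki, \emph{Duality for crossed products of von Neumann algebras}, Lecture Notes in Math. \textbf{731}, Springer, 1979.

\bibitem{Neshveyev} S. Neshveyev, \emph{A disintegration theorem for non-second-countable \'etale groupoids}, preprint (2026), arXiv:2607.06010.

\bibitem{Nilsen} M. Nilsen, \emph{Duality for full crossed products of $C^*$-algebras by non-amenable groups}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2969--2978.

\bibitem{Schmuedgen} K. Schm\"udgen, \emph{Non-commutative real algebraic geometry: some basic concepts and first ideas}, in: Emerging applications of algebraic geometry, IMA Vol. Math. Appl. \textbf{149}, Springer, 2009, 325--350; arXiv:0709.3170.

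\end{thebibliography}
\end{document}
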